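\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\FF}[1]{\mathbb{F}_{#1}}
\newcommand{\ZZ}[1]{\mathbb{Z}_{#1}}

\begin{document}

\title{Embedding large sets of Kirkman triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for all sufficiently large $v$ and all $u<v$, a given
LKTS$(u)$ can be embedded in an LKTS$(v)$ if and only if
$v\equiv3\pmod 6$ and $v\ge3u$. The corresponding statement holds for complete
resolutions with any block size $k$, where the exact bound is $v\ge ku$.
We also give a direct construction, valid for every $q$, that embeds any
LKTS$(q+2)$ in an LKTS$(7q+2)$. This removes the cubic orthomorphism
hypothesis from a recent theorem of Wang.
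\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner system} $S(t,k,v)$ is a family of $k$-subsets of a $v$-set $X$,
called \emph{blocks}, that covers each $t$-subset of $X$ exactly once. An
$S(1,k,v)$ is a \emph{parallel class}. An $S(2,3,v)$ together with a partition
of its blocks into parallel classes is a \emph{Kirkman triple system}, or
KTS$(v)$. A \emph{large set} of Kirkman triple systems, or LKTS$(v)$, is a
partition of all triples of $X$ into $v-2$ such systems.

More generally, a \emph{complete resolution} CR$(k,v)$ is a sequence
$\Pi_k,\Pi_{k-1},\ldots,\Pi_1$ of partitions of the set of all $k$-subsets of
$X$, each refining the one before, such that every member of $\Pi_j$ is an
$S(j,k,v)$. Thus a CR$(3,v)$ is an LKTS$(v)$. A member of $\Pi_{j+1}$ splits
into $(v-j)/(k-j)$ members of $\Pi_j$, and $k$ divides $v$. Hence $v$ must be
\emph{admissible}, that is,
\[
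v\equiv k\pmod{\operatorname{lcm}(1,2,\ldots,k)}.
\]
A CR$(k,u)$ on $U\subseteq X$ is \emph{embedded} in the CR$(k,v)$ if its
partitions are the ones induced by $\Pi_k,\ldots,\Pi_1$ on the $k$-subsets of
$U$. For $k=3$, this says that each of the given KTS$(u)$s extends to one of the
KTS$(v)$s, with parallel classes extending to parallel classes.

The existence of LKTSs is a problem of Sylvester; see~\cite{CZ} for its
history. Keevash~\cite[Theorem~1.3]{K2} proved that a CR$(k,v)$ exists for
every sufficiently large admissible $v$. Very recently, L.~Wang, Zhou and
Chang~\cite{WZC} announced that their paper and a companion paper supply the
last ingredients of a known finite reduction, and so give an LKTS$(v)$ for
every $v\equiv3\pmod6$.

The next question is which large sets can be extended to a given larger order.
For single systems, the corresponding problems were solved by Doyen and
Wilson~\cite{DW} in the Steiner case and by Rees and Stinson~\cite{RS} in the
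Kirkman case, where the condition is $v\ge3u$. For large sets, recursive
constructions lead from an order $u$ to certain special orders $v$.
Table~\ref{tab} lists those closest to this paper. In particular,
C.~Wang~\cite{Wang} obtains an LKTS$(7q+2)$ from an LKTS$(q+2)$ and a
\emph{cubic orthomorphism} of order $q$. He constructs the latter when $q$ is a
product of prime powers congruent to $1$ modulo $6$, a set of integers of
density zero.

\begin{table}[ht]
\centering
\caption{From an LKTS$(u)$ to an LKTS$(v)$.}
\label{tab}
\begin{tabular}{lll}
\hline
Order $v$ & Hypothesis & Reference\\
\hline
$3u$ & none & \cite{Den,ZZ}\\
$(u-2)^n+2$ & $u-2$ is a prime power & \cite{WS}\\
$7u-12$ & a cubic orthomorphism exists & \cite{Wang}\\
$7u-12$ & none & Theorem~\ref{thm:seven}\\
every admissible $v\ge3u$ & $v\ge v_0$ & Corollary~\ref{cor:LKTS}\\
\hline
\end{tabular}
\end{table}

In this paper we solve the embedding problem for all but finitely many pairs
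$(u,v)$. Our main result, Theorem~\ref{thm:main}, says that for admissible
$u<v$ with $v\ge v_0(k)$, any given CR$(k,u)$ embeds in a CR$(k,v)$ if and only
if $v\ge ku$. The constant $v_0(k)$ does not depend on $u$. For $k=3$, the
single order $7u-12$ of~\cite{Wang} is thereby replaced by the whole possible
range $v\ge3u$. Our second result, Theorem~\ref{thm:seven}, shows that the
conclusion of Wang's theorem holds for every $q$, large or small, with no
auxiliary hypothesis.

The proof of the main result uses Keevash's encoding of complete resolutions
and his decomposition theorem~\cite{K2,K3}. That theorem does not apply
directly when $v-ku$ is small, since one kind of block must then be used very
rarely, or not at all. We place all blocks of this kind beforehand, and show
that the stricter divisibility conditions for the other kinds are satisfied.

Section~2 sets up the decomposition problem and solves its fractional and
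divisibility parts. Section~3 deals with the boundary and proves the main
result. Section~4, which is independent of these two sections, contains the
construction of order $7q+2$.

\section{Auxiliary structures}

A \emph{$k$-graph} is a family of $k$-sets, called edges. We write $\Delta(J)$
for the largest number of edges of a $k$-graph $J$ through a $(k-1)$-set.
Suppose that the vertex set $V$ is partitioned into $V_1,\ldots,V_m$. The
\emph{index} of $S\subseteq V$ is $(|S\cap V_1|,\ldots,|S\cap V_m|)$. For
$e\subseteq V$, the \emph{degree vector} $d_e(J)$ records, for each index, the
number of edges of $J$ with that index that contain $e$. A \emph{pattern} is a
$k$-graph whose vertices are divided into $m$ possibly empty parts. A
\emph{copy} of it is its image under an injection that sends the $i$th part
into $V_i$ for every $i$.

\begin{theorem}[Keevash]\label{thm:K}
For all integers $p>k\ge2$ and $m\ge1$ and every $\eta>0$, there is $\theta>0$
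such that the following holds for all sufficiently large $n$. Let
$\eta n\le|V_i|\le n$ for all $i$, and let $\mathcal H$ be a family of patterns
with $p$ vertices. Let $K$ consist of all $k$-subsets of $V$ that have the index
of an edge of some member of $\mathcal H$, and let $J\subseteq K$. Suppose that:
\begin{enumerate}
\item[(a)] $\Delta(K\setminus J)\le\theta n$;
\item[(b)] for every $e\subseteq V$, the vector $d_e(J)$ is an integer
combination of the vectors $d_e(B)$, where $B$ ranges over the copies of
members of $\mathcal H$;
\item[(c)] all these copies can be given weights in
$[\eta n^{k-p},\eta^{-1}n^{k-p}]$ so that each edge of $K$ receives total
weight between $1-\theta$ and $1+\theta$.
\end{enumerate}
Then $J$ can be partitioned into copies of members of $\mathcal H$.
\end{theorem}

This is the nearly complete, undirected case of~\cite[Theorem~7.4]{K3}, which
rests on~\cite{K2}. To match the formulation there, add isolated vertices so
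that all patterns have the same sufficiently large partitioned vertex set, and
use the complete partite complex. Colour each edge by its index, and represent
it by all its orderings that list the parts in order. The resulting family is
canonical in the sense of~\cite[Definition~7.1]{K3}, and (b) gives
divisibility. Extendability follows from (a), since only $O(\theta n)$ vertices
of a part are excluded when one vertex is added to a configuration of bounded
size. Regularity follows from (c), since by (a) each edge of $J$ lies in only
$O(\theta n^{p-k})$ copies not contained in $J$.

Until the end of Section~3, we fix $k\ge3$ and let $u,v$ be admissible, with
$v\ge ku$ and $v$ large. Constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only
on $k$. Let $X=U\mathbin{\dot\cup}W$, where $|U|=u$ and $|W|=w=v-u$, and suppose
that a CR$(k,u)$ on $U$ is given. Note that $w$ is divisible by $1,2,\ldots,k$.

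For $1\le j<k$, take a set $Y_j=Y_j'\mathbin{\dot\cup}Y_j''$ of \emph{labels},
with
\[
|Y_j|=\frac{v-j}{k-j},\qquad |Y_j'|=\frac{u-j}{k-j},\qquad
|Y_j''|=\frac{w}{k-j}.
\]
Let $V$ be the disjoint union of $X,Y_1,\ldots,Y_{k-1}$. These sets form the
\emph{coarse} partition of $V$, and the sets $U,W,Y_j',Y_j''$ form the
\emph{fine} partition. The word \emph{point} is reserved for elements of $X$.
Elements of $U$ and of the sets $Y_j'$ are \emph{old}, and all others are
\emph{new}.

For $1\le j\le k$, an \emph{edge of level $j$} is a set
\begin{equation}\label{eq:edge}
S\cup\{y_j,\ldots,y_{k-1}\},\qquad S\subseteq X,\quad |S|=j,\quad y_l\in Y_l.
\end{equation}
Let $K_v$ be the $k$-graph of all these edges, let $K_u$ consist of the edges
having only old vertices, and put $J_0=K_v\setminus K_u$. A \emph{labelled
block} $B=(A;y_1,\ldots,y_{k-1})$ consists of a $k$-set $A\subseteq X$ and
labels $y_l\in Y_l$. We regard it as a $k$-graph on these $2k-1$ vertices,
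whose edges are the sets~\eqref{eq:edge} with $\emptyset\ne S\subseteq A$. The
following encoding is essentially that of~\cite[Section~1.2]{K2}.

\begin{lemma}\label{lem:encode}
Both $K_u$ and $K_v$ can be partitioned into labelled blocks. If $J_0$ can be
partitioned into labelled blocks, then the given CR$(k,u)$ embeds in a
CR$(k,v)$.
\end{lemma}
\begin{proof}
In a CR$(k,v)$, label the members of $\Pi_j$ inside each member of $\Pi_{j+1}$
bijectively by $Y_j$. Give each $k$-set the labels of the members containing
it. The $k$-sets with prescribed labels $y_j,\ldots,y_{k-1}$ form an
$S(j,k,v)$, which says precisely that every edge of level $j$ is covered once.
Conversely, a partition of $K_v$ into labelled blocks defines a CR$(k,v)$ by
grouping the $k$-sets according to $y_j,\ldots,y_{k-1}$.

The same applies to $K_u$. So the given CR$(k,u)$ partitions $K_u$, and
\cite[Theorem~1.3]{K2} partitions $K_v$. Adding a partition of $J_0$ to that of
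$K_u$ gives the required embedding.
\end{proof}

\begin{defn}
The \emph{depth} of a labelled block $(A;y_1,\ldots,y_{k-1})$ is the largest
$t$ for which $y_t$ is new, or $0$ if all labels are old. A block of depth $t$
is \emph{legal} if $|A\cap U|\le t$. It is \emph{critical} if $t=1$ and
$A\subseteq W$.
\end{defn}

An edge of level $j$ of a block of depth $t$ has only old labels exactly when
$j>t$. Hence the legal blocks are exactly the labelled blocks contained in
$J_0$. The \emph{type} of a block is the fine index of its vertex set. The
blocks of a given type are the copies of one pattern for the fine partition,
and the critical blocks form a single type.

\begin{lemma}\label{lem:weights}
Suppose that $u\ge2k$. The legal blocks can be weighted so that every edge of
$J_0$ receives total weight $1$, every noncritical legal block has weight
$\Theta(v^{1-k})$, and every critical block has weight
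$(v/k-u)/\binom wk$.
\end{lemma}
\begin{proof}
Consider any weighting of the $k$-sets $A\subseteq X$ that depends only on
$|A\cap U|$. Let $c(a,b)$ be the total weight of the $k$-sets containing a given
set of $a$ old and $b$ new points. Double counting gives
\begin{equation}\label{eq:count}
(u-a)\,c(a+1,b)+(w-b)\,c(a,b+1)=(k-a-b)\,c(a,b).
\end{equation}

Fix $1\le t<k$. For $0\le s,i\le t$, put
\[
\lambda_s=\prod_{l=s}^{t-1}\frac{v-l}{k-l},\qquad
n_i=\sum_{s=i}^t(-1)^{s-i}\binom{u-i}{s-i}\lambda_s.
\]
Define $D_t(A)=n_i/\binom w{k-i}$ if $|A\cap U|=i\le t$, and $D_t(A)=0$
otherwise. For this weighting, binomial inversion gives
\[
c(a,0)=\sum_{i=a}^t\binom{u-a}{i-a}n_i=\lambda_a\qquad(a\le t).
\]
Since $(k-s)\lambda_s=(v-s)\lambda_{s+1}$, induction on $b$
in~\eqref{eq:count} yields
\begin{equation}\label{eq:lambda}
c(a,b)=\lambda_{a+b}\qquad(a+b\le t).
\end{equation}

Give a legal block of depth $t\ge1$ the weight $D_t(A)/\prod_{l<t}|Y_l|$, and a
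legal block of depth $0$ the weight $1/\binom{w-1}{k-1}$. Suppose that an edge
of level $j$ has a new label, and let $y_t$ be its last new label. Every block
through this edge has depth $t$, and its labels $y_1,\ldots,y_{j-1}$ are
arbitrary. By~\eqref{eq:lambda}, the edge receives weight
$\lambda_j/\prod_{l=j}^{t-1}|Y_l|=1$.

For the other edges, let $F_j(A)$ be the total weight of the legal blocks with
point set $A$ and prescribed old labels $y_j,\ldots,y_{k-1}$. Then
\[
F_{j+1}=|Y_j'|\,F_j+|Y_j''|\,D_j\qquad(1\le j<k).
\]
We claim that $F_j$ gives total weight $0$ to each $j$-subset of $U$, and total
weight $1$ to every other $j$-subset of $X$. This is clear for $j=1$. If it
holds for $j$, then the numbers $c(a,b)$ of $F_{j+1}$ satisfy
\[
c(j+1,0)=0,\qquad c(j,0)=\frac w{k-j},\qquad
c(j-b,b)=\frac{v-j}{k-j}\quad(1\le b\le j).
\]
Now~\eqref{eq:count} gives successively
$c(j,1)=c(j-1,2)=\cdots=c(0,j+1)=1$. This proves the claim, so every edge of
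$J_0$ receives weight $1$.

It remains to estimate $n_i$. The terms $T_s=\binom{u-i}{s-i}\lambda_s$ satisfy
\[
\frac{T_{s+1}}{T_s}=\frac{(u-s)(k-s)}{(s-i+1)(v-s)}
\le\frac{k-s}{k(s-i+1)}\qquad(i\le s<t).
\]
They are therefore nonincreasing. Thus $n_i\le\lambda_i$ for all $i$, and
$n_i\ge\lambda_i/k$ for $i\ge1$. For $i=0$ and $t\ge2$, put $r=ku/v\le1$. Then
$T_1=rT_0$, $T_2\ge rT_1/8$ and $T_3\le T_2/3$, where $T_3=0$ if $t=2$. Hence
\[
n_0\ge(1-r+r^2/12)\lambda_0\ge\lambda_0/12.
\]
So $D_t(A)=\Theta(v^{t-k})$ whenever $i\le t$ and $(i,t)\ne(0,1)$, and the
corresponding blocks have weight $\Theta(v^{1-k})$. For $(i,t)=(0,1)$ we have
$n_0=v/k-u$.
\end{proof}

\begin{lemma}\label{lem:div}
For the fine partition and every $e\subseteq V$, the vector $d_e(J_0)$ is an
integer combination of vectors $d_e(B)$ of legal blocks $B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:encode}, $d_e(J_0)=d_e(K_v)-d_e(K_u)$ is an integer
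combination of vectors $d_e(B)$ of labelled blocks with $e\subseteq V(B)$. We
eliminate the illegal blocks by alternating sums of the kind used by Graver and
Jurkat~\cite{GJ}.

Fix such a block $B$. For its vertices $z$, choose distinct new vertices
$z^*\notin V(B)$, with $z^*$ in the same coarse part as $z$. For
$e\subseteq T\subseteq V(B)$, let $B_T$ be obtained by replacing every
$z\notin T$ by $z^*$, and put
\[
\delta_T=\sum_{e\subseteq T'\subseteq T}(-1)^{|T\setminus T'|}\,d_e(B_{T'}).
\]
M\"obius inversion gives $d_e(B)=\sum_T\delta_T$. The edges of $B_{T'}$ through
$e$ are the images of the edges $E$ of $B$ through $e$. If some $z\in T$ lies
outside $E$, then the contributions of $E$ to $\delta_T$ cancel in pairs, by
adding $z$ to $T'$ or removing it. Thus $\delta_T=0$ unless $T$ is contained in
an edge of $B$. Consequently, $d_e(B)$ is an integer combination of vectors
$d_e(B_T)$ with $T$ contained in an edge of $B$.

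All old vertices of such a block $B_T$ lie in $T$. So $B_T$ is legal unless $T$
is an edge of $K_u$, say of level $j$. In that case $T$ is the only edge of
$B_T$ in $K_u$, and $j$ determines the type of $B_T$. Two blocks of the same
type that contain $e$ have the same degree vector at $e$. We may therefore
write $d_e(B_T)=z_j$, independently of $B$, and
\[
d_e(J_0)=\sum_jm_jz_j+z,
\]
where the $m_j$ are integers and $z$ is an integer combination of vectors of
legal blocks. Consider the coordinate that counts the edges of $K_u$ of level
$j$. It is $1$ in $z_j$, and $0$ in $d_e(J_0)$, in $z$, and in every $z_l$ with
$l\ne j$. Hence every $m_j$ is zero.
\end{proof}

\section{The embedding}

Define the integers
\[
N=\frac wk,\qquad M=\frac w{k-1},\qquad
\sigma=\frac{v-ku}{k},\qquad \tau=\frac{v-ku}{k-1}.
\]
They satisfy $\tau N=\sigma M$ and $\tau=M-u$. An \emph{old tuple} is an element
of $Y_2'\times\cdots\times Y_{k-1}'$, and a \emph{critical tuple} is an element
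of $Y_1''\times Y_2'\times\cdots\times Y_{k-1}'$. When $v$ is close to $ku$, we
choose the critical blocks in advance.

\begin{lemma}\label{lem:pack}
Let $\theta>0$, and let $\varepsilon>0$ be sufficiently small in terms of
$\theta$ and $k$. If $v$ is large and $v-ku\le\varepsilon v$, then there is a
family $\mathcal P$ of edge-disjoint critical blocks such that:
\begin{enumerate}
\item for every old tuple, each point of $W$ lies in exactly $\tau$ members of
$\mathcal P$ carrying that tuple;
\item every critical tuple is carried by exactly $\sigma$ members of
$\mathcal P$;
\item $\Delta(\bigcup\mathcal P)\le\theta v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $W$ with $\ZZ N\times\{1,\ldots,k\}$, and call the sets
$\ZZ N\times\{i\}$ columns. Let $\ZZ N$ act on $W$ by translation and fix all
labels. If $A$ has one point in each column, then its $N$ translates partition
$W$. For every old tuple $y$ we choose $\tau$ such sets $A$, and attach $y$ to
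all their translates. This determines the edges of level at least $2$. The
labels $y_1$ will be assigned afterwards.

Make the choices one at a time, and let $F$ be the translation-invariant
$k$-graph of the edges used so far. For the current tuple $y$, take $A$
uniformly at random. Fix $s$ columns and a set $L$ of $\ell$ labels from $y$.
Let $R$ consist of $L$ and the points of $A$ in those columns. At most
$v^{k-2-\ell}$ old tuples contain $L$, so the number of edges of $F$ containing
$L$ is at most
\[
v^{k-2-\ell}\cdot\tau\cdot2^kN=O(\varepsilon v^{k-\ell}).
\]
Each of them contains at most one of the $N^s$ possible sets $R$. The expected
number of edges of $F$ through $R$ is therefore $O(\varepsilon v^{k-|R|})$.

If $|R|=k$, it follows that $R\in F$ with probability $O(\varepsilon)$. If
$|R|=k-1$, then $R$ lies in at least $\theta v/4$ edges of $F$ with probability
$O(\varepsilon/\theta)$. There are at most $4^k$ choices of the columns and of
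$L$, so some $A$ avoids all these events. By invariance, so do its translates.
The edges added at this step are thus all unused.

A $(k-1)$-subset of an added edge contains a point, so it belongs to only one
translate. Its degree was less than $\theta v/4$, and it increases by at most
$2^k$. Hence $\Delta(F)\le\theta v/2$ throughout.

For each old tuple we now have $\tau N$ subsets of $W$, covering every point
$\tau$ times. Their intersection graph has maximum degree at most $k\tau<M$.
The Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph of maximum degree
less than $M$ has an \emph{equitable} $M$-colouring, that is, a proper colouring
whose class sizes differ by at most one. Here every class consists of
$\tau N/M=\sigma$ disjoint sets. Assign the labels of $Y_1''$ to the classes by
a uniformly random bijection, independently for different old tuples. The
resulting critical blocks are edge-disjoint and satisfy (1) and (2).

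Finally, delete one vertex from an edge of level $1$, and count the used edges
of level $1$ through the remaining $(k-1)$-set. If the point was deleted, there
are at most $k\sigma\le\varepsilon v$. If $y_1$ was deleted, there are at most
$\tau\le\varepsilon v$. If $y_l$ with $l\ge2$ was deleted, the number is a sum
of at most $v$ independent indicator variables, each of mean at most
$\tau/M\le k\varepsilon$. By Hoeffding's inequality, the probability that it
exceeds $\theta v/2$ is exponentially small in $v$. A union bound over the
$O(v^{k-1})$ sets shows that (3) holds for some choice of the bijections.
\end{proof}

\begin{lemma}\label{lem:div2}
Let $\mathcal P$ be as in Lemma~\ref{lem:pack}, and put
$J_1=J_0\setminus\bigcup\mathcal P$. For the fine partition and every
$e\subseteq V$, the vector $d_e(J_1)$ is an integer combination of vectors
$d_e(B)$ of noncritical legal blocks $B$.
\end{lemma}
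\begin{proof}
By Lemma~\ref{lem:div}, $d_e(J_1)$ is an integer combination of vectors of
legal blocks. We may assume that some critical block
$B_0=(A;y_1,\ldots,y_{k-1})$ has $d_e(B_0)\ne0$. Since the critical blocks form
one type,
\begin{equation}\label{eq:m}
d_e(J_1)=m\,d_e(B_0)+z,
\end{equation}
where $m$ is an integer and $z$ is an integer combination of vectors of
noncritical legal blocks. We distinguish four cases.

Suppose first that $e$ has at least two points. Only edges of level at least
$2$ contain $e$, so $y_1\notin e$. Replacing $y_1$ by an old label gives a
noncritical legal block with the same degree vector at $e$ as $B_0$, and we are
done.

Suppose next that $e$ has one point and contains $y_1$. Only one edge of $B_0$
contains $e$, and it has level $1$. Replacing a point of $A\setminus e$ by an
old point again gives a noncritical legal block with the same vector.

In the other two cases we show that $m=0$. By~\eqref{eq:m}, it suffices to find
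a linear function $f$ of the degree vector at $e$ that vanishes on $J_1$ and on
all noncritical legal blocks, but not on $B_0$. Our functions count only edges
whose labels $y_2,\ldots,y_{k-1}$ are all present and old. The only noncritical
legal blocks that have such edges are those of depth $0$, which have no old
point, and those of depth $1$ with exactly one old point.

Suppose that $e$ has one point and $y_1\notin e$. Let $f$ be the number of
edges of level $1$ through $e$ with a critical tuple, minus the number of edges
of level $2$ through $e$ with an old tuple and an old point. On the two kinds
of noncritical block, if they contain $e$, its values are $0-0$ and $1-1$. On
$B_0$ its value is $1$. In $J_1$, each old tuple containing the labels of $e$
contributes $(M-\tau)-u=0$, by Lemma~\ref{lem:pack}(1).

Finally, suppose that $e$ has no point. Consider the edges of level $1$ through
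$e$ with a critical tuple. Let $f$ be the number of them with a new point,
minus $k-1$ times the number with an old point. Then $f$ vanishes on both kinds
of noncritical block, and its value on $B_0$ is $k$. In $J_1$, each critical
tuple containing $e$ contributes $(w-k\sigma)-(k-1)u=0$, by
Lemma~\ref{lem:pack}(2).
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $v_0(k)$ with the following property. If $u<v$ are
admissible and $v\ge v_0(k)$, then any given CR$(k,u)$ can be embedded in a
CR$(k,v)$ if and only if $v\ge ku$.
\end{theorem}
\begin{proof}
Suppose that an embedding exists. Some $S(2,k,v)$ in $\Pi_2$ contains an
$S(2,k,u)$ on $U$, and its other blocks meet $U$ in at most one point. Only
$(u-1)/(k-1)$ of its $(v-1)/(k-1)$ parallel classes contain blocks inside $U$.
Any other class needs $u$ different blocks to cover $U$, so $v/k\ge u$.

Conversely, let $v\ge ku$. By Lemma~\ref{lem:encode}, it suffices to partition
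$J_0$ into labelled blocks. We apply Theorem~\ref{thm:K} with $n=v$ and
$p=2k-1$ in three ranges, separated by a constant $\varepsilon>0$. In the first
two ranges $\eta$ depends only on $k$. We can therefore fix one $\theta$ for
both of them, then take $\varepsilon<1/2$ sufficiently small in terms of
$\theta$ and $k$, and finally take $v$ large.

Suppose first that $u\le\varepsilon v$. Use the coarse partition and the single
pattern whose copies are all labelled blocks. Then $K=K_v$, and we take
$J=J_0$. Condition (a) holds because $\Delta(K_u)\le ku\le\theta v$, and (b)
follows from the first assertion of Lemma~\ref{lem:encode}. An edge of level
$j$ lies in
\[
\binom{v-j}{k-j}\prod_{l<j}|Y_l|=\prod_{l=1}^{k-1}|Y_l|=\Theta(v^{k-1})
\]
labelled blocks, independently of $j$. So constant weights satisfy (c).

Suppose next that $v-ku\le\varepsilon v$. Then $u\ge v/(2k)$, so all parts of
the fine partition have size $\Theta(v)$. Let $\mathcal H$ consist of the
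noncritical legal types, with the weights of Lemma~\ref{lem:weights}. Each edge
lies in $O(v^{k-1})$ critical blocks, each of weight $O(\varepsilon v^{1-k})$.
Without them, every edge of $J_0$ still receives weight $1-O(\varepsilon)$.
Hence $K=J_0$ and (c) holds. Take $J=J_1$. Conditions (a) and (b) are
Lemmas~\ref{lem:pack}(3) and~\ref{lem:div2}. The resulting partition of $J_1$,
together with $\mathcal P$, partitions $J_0$.

In the remaining range, $u>\varepsilon v$ and $v-ku>\varepsilon v$. Use the fine
partition and all legal types, with $J=K=J_0$. Condition (a) is trivial, and
(b) is Lemma~\ref{lem:div}. The part sizes and the weights of
Lemma~\ref{lem:weights} satisfy the required bounds for some $\eta$ depending
on $\varepsilon$ and $k$. Every edge receives weight exactly $1$, so (c) holds
for every $\theta$. This completes the proof.
\end{proof}

\begin{cor}\label{cor:LKTS}
There is an absolute constant $v_0$ such that, for all $v\ge v_0$ and $u<v$,
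any given LKTS$(u)$ can be embedded in an LKTS$(v)$ if and only if
$v\equiv3\pmod6$ and $v\ge3u$.
\end{cor}
\begin{proof}
Take $k=3$ in Theorem~\ref{thm:main}.
\end{proof}

\section{The construction of order $7q+2$}

Let $q>1$ be congruent to $1$ modulo $6$. The seven layers and the four types
of block used below follow Wang~\cite{Wang}. He builds three base parallel
classes from a permutation of order $3$. We obtain them instead by colouring a
graph of maximum degree at most $3$, which is possible for every $q$.

Let $G$ be a commutative ring of order $q$, so that $2$ and $3$ are units. Let
$\rho_i,\delta_i\in G$ for $i\in\ZZ3$, where $\delta_i-\delta_j$ is a unit
whenever $i\ne j$. Define subsets of $G\times\ZZ3$ by
\[
A_i(a,a')=\Bigl\{(a,i),(a',i),\Bigl(-\frac{a+a'}2,i+1\Bigr)\Bigr\},\qquad
C(t)=\{(\rho_i+\delta_it,i):i\in\ZZ3\}.
\]

\begin{defn}
A \emph{double cover} of order $q$ is a choice of $G,\rho_i,\delta_i$ together
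with a family that covers every element of $G\times\ZZ3$ exactly twice and
consists of:
\begin{enumerate}
\item the three pairs $A_i(0,0)$;
\item for each $i$, $(q-1)/2$ triples $A_i(a,a')$ whose differences
$\pm(a-a')$ are all the nonzero elements of $G$;
\item the triples $C(t)$ for $(q-1)/2$ distinct values of $t$.
\end{enumerate}
It is \emph{balanced} if the family can be split into three classes of pairwise
disjoint sets, each containing one pair and $2(q-1)/3$ triples.
\end{defn}

\begin{lemma}\label{lem:cover}
A balanced double cover of order $q$ exists.
\end{lemma}
\begin{proof}
Let $R$ be the product of the fields $\FF{p^a}$, where $p^a$ ranges over the
prime powers exactly dividing $q$, with $\FF5$ omitted if it occurs. Choose
$\xi\in R$ as follows. In characteristic at least $7$, its component is $3$. In
a field of characteristic $5$, which has at least $25$ elements, its component
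lies outside $\FF5$ and is not a square root of $3$. Put
\[
(\alpha_0,\alpha_1,\alpha_2)=(1,2,\xi),\qquad
(\beta_0,\beta_1,\beta_2)=(3,2\xi-2,2-\xi),
\]
so that $\alpha_i+\beta_i=2\alpha_{i+1}$. The elements
\begin{equation}\label{eq:units}
\alpha_i,\quad\beta_i,\quad\beta_i-\alpha_i,\quad\beta_i-\beta_{i+1},\quad
\alpha_0\alpha_1\alpha_2+\beta_0\beta_1\beta_2
\end{equation}
are units. Indeed, for $\xi=3$ they are nonzero integers with no prime factor
greater than $5$. In characteristic $5$ the last one is $3-\xi^2$, and the
others are nonzero polynomials in $\xi$ over $\FF5$ of degree at most one. Let
$R^+$ contain one element from each pair $\{t,-t\}$ with $t\ne0$.

If $|R|=q$, take $G=R$, $\rho_i=0$ and $\delta_i=-\beta_i$. In addition to the
three pairs, use the triples
\begin{equation}\label{eq:fam1}
A_i(\alpha_it,\beta_it),\quad C(t)\qquad(i\in\ZZ3,\ t\in R^+).
\end{equation}
If $|R|=q/5$, take $G=\FF5\times R$. Keep the above $R$-components of $\rho_i$
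and $\delta_i$, and let their $\FF5$-components for $i=0,1,2$ be $3,4,1$ and
$1,4,2$, respectively. In place of~\eqref{eq:fam1}, use
\begin{equation}\label{eq:fam2}
A_i\bigl((z,\alpha_it),(3z,\beta_it)\bigr),\quad C((z,t))
\qquad(i\in\ZZ3,\ z\in\FF5,\ t\in R^+),
\end{equation}
and add the following eight triples, in which $z_i$ stands for $((z,0),i)$:
\begin{equation}\label{eq:five}
\begin{array}{lll}
\{1_0,3_0,3_1\}&\{1_1,2_1,1_2\}&\{2_2,4_2,2_0\}\\
\{1_0,2_0,1_1\}&\{3_2,4_2,4_0\}&\{3_0,4_1,1_2\}\\
\{2_1,4_1,2_2\}&\{4_0,3_1,3_2\}.
\end{array}
\end{equation}
These cover each $z_i$ with $z\ne0$ twice. Two of them are $C((0,0))$ and
$C((1,0))$. The other six have the form $A_i(a,a')$ and supply the differences
$\pm(1,0),\pm(2,0)$ for each $i$. In both cases the conditions on differences
hold, because $\beta_i-\alpha_i$ is a unit.

Consider the elements of $G\times\{i\}$ with nonzero $R$-component. In
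\eqref{eq:fam1} or~\eqref{eq:fam2}, the first elements of the triples $A_i$ and
the third elements of the triples $A_{i-1}$ have $R$-components $\alpha_it$ and
$-\alpha_it$. Together they cover these elements once, and we call these
occurrences \emph{$\alpha$-occurrences}. The second elements of the triples
$A_i$ and the elements of the triples $C$ have $R$-components $\beta_it$ and
$-\beta_it$. They cover the same elements once more, and we call these
\emph{$\beta$-occurrences}. The three pairs cover each $(0,i)$ twice. So we have
a double cover.

The intersection graph of the triples~\eqref{eq:fam1} or~\eqref{eq:fam2} has
maximum degree at most $3$. Suppose that a component contains $n_i$ triples
$A_i$ and $n$ triples $C$. Each element that it covers has both its occurrences
in the component. Counting these in $G\times\{i\}$ gives $n_i+n_{i-1}=n_i+n$.
Hence $n_0=n_1=n_2=n$, and the component has $4n$ vertices.

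Suppose that $n=1$, and let $t_i\in R^+$ be the parameter of the triple $A_i$ in
the component. The component covers just two elements of $G\times\{i\}$, namely
those of $A_i$. The third element of $A_{i-1}$ is not the first element of
$A_i$, as both are $\alpha$-occurrences. It is therefore the second, so
$-\alpha_it_{i-1}=\beta_it_i$ for every $i$. This gives
\[
(\alpha_0\alpha_1\alpha_2+\beta_0\beta_1\beta_2)\,t_0=0,
\]
contrary to~\eqref{eq:units}. Every component thus has at least eight vertices.

By a theorem of Chen, Lih and Wu~\cite{CLW}, every connected graph of maximum
degree $3$ other than $K_4$ and $K_{3,3}$ has an equitable $3$-colouring. Paths
and cycles have one too. So every component has an equitable $3$-colouring, and
the rows of~\eqref{eq:five} give one for the additional triples. Equitable
colourings of two disjoint graphs can be merged into an equitable colouring, by
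matching the classes of one in increasing order of size with those of the other
in decreasing order. There are $2(q-1)$ triples in all, so each colour is used
$2(q-1)/3$ times. No triple meets a pair, and we add one pair to each class.
\end{proof}

Fix a balanced double cover with classes
$\mathcal C_1,\mathcal C_2,\mathcal C_3$. Let $Z_j$ be the set of elements
missed by $\mathcal C_j$. Each class covers $2q$ elements, and each element is
covered by two classes. Hence $Z_1,Z_2,Z_3$ partition $G\times\ZZ3$ into sets of
size $q$. Regard $(a,i)\in Z_j$ as an edge joining $i$ to $j$ in a bipartite
multigraph. This multigraph is $q$-regular, so K\"onig's edge-colouring theorem
gives a map
\[
\pi:G\times\ZZ3\longrightarrow G
\]
that is bijective on each $G\times\{i\}$ and on each $Z_j$.

Put
\[
X=(G\times\FF7)\cup\{\infty_1,\infty_{-1}\},\qquad
H_y=(G\times\{y\})\cup\{\infty_1,\infty_{-1}\}\quad(y\in\FF7).
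\]
We call $G\times\{x\}$ layer $x$. Every $x\in\FF7^*$ is uniquely of the form
$\epsilon2^i$ with $\epsilon=\pm1$ and $i\in\ZZ3$, and we write
$\chi(x)=\epsilon$. Let $\mathcal E$ consist of the following triples, where
$a,a',b,t\in G$, $i\in\ZZ3$, $\epsilon=\pm1$ and $x\in\FF7^*$:
\[
\begin{array}{ll}
\text{Type I.}&\{(\pi(a,i),0),\,(a+b,2^i),\,(a-b,-2^i)\};\\[2pt]
\text{Type II.}&\{(\rho_l+\delta_lt+b,\ \epsilon2^l):l\in\ZZ3\};\\[2pt]
\text{Type III.}&\{(a,x),\,(a',x),\,(-(a+a')/2,-2x)\},\quad a\ne a';\\[2pt]
\text{Type IV.}&\{\infty_{\chi(x)},\,(a,x),\,(-a,-2x)\}.
\end{array}
\]

\begin{lemma}\label{lem:KTS}
Adding $\mathcal E$ to any KTS$(q+2)$ on $H_0$ gives a KTS$(7q+2)$ on $X$ whose
resolution extends the given one.
\end{lemma}
\begin{proof}
Type I covers the pairs between layer $0$ and the other layers, and the pairs
between layers $x$ and $-x$. Type II covers the pairs between layers $x$ and
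$2x$, since the differences $\delta_i-\delta_j$ are units. Type III covers the
pairs inside a nonzero layer. Type IV covers the pairs joining an infinite
point to a nonzero layer, since $\chi(-2x)=-\chi(x)$. A pair
$\{(a,x),(m,-2x)\}$ determines $a'=-2m-a$. It lies in a block of Type III if
$a'\ne a$, and in a block of Type IV otherwise. In every case the block is
unique. So $\mathcal E$ covers exactly the pairs not contained in $H_0$, once
each.

For $j=1,2,3$, form a set $P_j$ of blocks as follows.
\begin{itemize}
\item For each $A_i(a,a')\in\mathcal C_j$, take the two blocks with parameters
$a,a'$ and $x=\pm2^i$. They have Type III if $a\ne a'$, and Type IV if
$a=a'=0$.
\item For each $C(t)\in\mathcal C_j$, take the two blocks of Type II with
parameter $t$ and $b=0$.
\item For each $(a,i)\in Z_j$, take the block of Type I with parameters $a,i$
and $b=0$.
\end{itemize}
For every $(a,i)$, the two points $(a,\pm2^i)$ are covered once each. The pair
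in $\mathcal C_j$ accounts for the two infinite points. Layer $0$ is covered
once because $\pi$ is bijective on $Z_j$. Hence $P_j$ is a parallel class.

For $b\in G$, let $g_b$ fix $H_0$ pointwise and send $(a,x)$ to
$(a+\chi(x)b,x)$ for $x\ne0$. By the definition of a double cover, the $3q$
classes $g_b(P_j)$ contain every block of Types I, III and IV once. They also
contain, once each, the blocks of Type II for $(q-1)/2$ values of $t$. For each
of the other $(q+1)/2$ values of $t$, the $2q$ blocks of Type II partition
$X\setminus H_0$. Joining these partitions to the $(q+1)/2$ parallel classes on
$H_0$ completes the resolution.
\end{proof}

Put $\gamma_0=0$, $\gamma_{\pm1}=2$ and $\gamma_{\pm2}=\gamma_{\pm4}=1$. For
$c\in G$ and $y\in\FF7$, let $\varphi_{c,y}$ be the permutation of $X$ that
fixes the infinite points and satisfies
\[
\varphi_{c,y}(a,x)=(a+\gamma_xc,\ x+y).
\]
It maps $H_0$ to $H_y$.

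\begin{lemma}\label{lem:orbits}
Every triple of $X$ that lies in none of the sets $H_y$ belongs to some
$\varphi_{c,y}(\mathcal E)$.
\end{lemma}
\begin{proof}
Suppose first that the three points are finite. After a translation of $\FF7$,
we may assume that their layers sum to zero, and we look for $c$ with $y=0$.
The layers are not all equal, so they form one of the multisets
\[
\{0,2^i,-2^i\},\qquad\{\epsilon,2\epsilon,4\epsilon\},\qquad
\{x,x,-2x\}\quad(x\ne0).
\]
Let $r_0,r_1,r_2$ be the first coordinates, in the order displayed.

In the first case, $\pi(a,i)=r_0$ determines $a$. The equation
$r_1+r_2=2a+2\gamma_{2^i}c$ then determines $c$, and $r_1-r_2=2b$ determines
$b$. In the second case, $r_1$ and $r_2$ determine $t$ and $b+c$, after which
$r_0=\rho_0+\delta_0t+(b+c)+c$ determines $c$. In the third case, the only
condition is
\[
r_0+r_1+2r_2=2(\gamma_x+\gamma_{-2x})\,c.
\]
It can be solved because $\gamma_x+\gamma_{-2x}\in\{2,3\}$.

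Otherwise, the triple consists of some $\infty_\epsilon$ and two points in
different layers $s,s'$. Order these so that $x=(s-s')/3$ has
$\chi(x)=\epsilon$, and translate the layers to $x,-2x$. If the first
coordinates are $r,r'$, the condition for Type IV is
$r+r'=(\gamma_x+\gamma_{-2x})c$. This can be solved for the same reason.
\end{proof}

\begin{theorem}\label{thm:seven}
Let $q>1$ be congruent to $1$ modulo $6$. Any seven LKTS$(q+2)$s on the sets
$H_y$, $y\in\FF7$, can be embedded simultaneously in an LKTS$(7q+2)$ on $X$.
In particular, every LKTS$(q+2)$ can be embedded in an LKTS$(7q+2)$.
\end{theorem}
\begin{proof}
Write the large set on $H_y$ as $\{\mathcal D_{c,y}:c\in G\}$. By
Lemma~\ref{lem:KTS}, each of the $7q$ families
\[
\mathcal D_{c,y}\cup\varphi_{c,y}(\mathcal E)
\]
is a KTS$(7q+2)$ whose resolution extends that of $\mathcal D_{c,y}$. The given
large sets cover the triples inside the sets $H_y$, and
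Lemma~\ref{lem:orbits} accounts for all other triples. These $7q$ systems have
$\binom{7q+2}{3}$ blocks in total, so no triple occurs twice.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor:LKTS} leaves only finitely many pairs $(u,v)$ undecided. We
have not settled these pairs in general. The constant $v_0$ comes from
Keevash's theorems, and we have not estimated it. It is natural to conjecture
that every LKTS$(u)$ embeds in an LKTS$(v)$ for all admissible $v\ge3u$.
Iterating Theorem~\ref{thm:seven} confirms this, with no condition on size, for
all $u>3$ and $v=7^a(u-2)+2$. For example, it applies to $u=57$ and $u=87$, for
which~\cite{Wang} provides no cubic orthomorphism.

None of our proofs uses~\cite{WZC}. Combining the existence result announced
there with Corollary~\ref{cor:LKTS} shows that, for $v\ge v_0$ and $u<v$, there
is an LKTS$(v)$ containing an LKTS$(u)$ exactly when
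$u\equiv v\equiv3\pmod6$ and $v\ge3u$.

\end{document}
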